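\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
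\newcommand{\bz}{{\bar0}}
\newcommand{\bo}{{\bar1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sdim}{\underline{\dim}\,}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Attainability of the super Kac--Weisfeiler bounds]{Small representations of finite $W$-superalgebras and the attainability of the super Kac--Weisfeiler bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that the dimensional lower bound in the super Kac--Weisfeiler property is attained, for every $p$-character, by all the basic Lie superalgebras in the list of Wang and Zhao and in all the characteristics of that list. For $\osp(m|2n)$ this means every odd prime. The parameter of $D(2,1;a)$ is required to lie in the prime field, and we show that this requirement cannot be dropped. As a consequence we prove the conjecture of Zeng and Shu that every complex finite $W$-superalgebra of a basic Lie superalgebra has a representation of dimension one or two, according to the parity of the odd codimension of the centralizer.
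\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper determines the minimal dimension of the modular representations of a basic Lie superalgebra with a prescribed $p$-character. It removes both hypotheses from the main theorem of Zeng and Shu in \cite{ZS1}.

\subsection{} Let $\g$ be the Lie algebra of a reductive group in characteristic $p$, subject to the standard hypotheses. By Premet's proof of the Kac--Weisfeiler conjecture \cite{P1}, the dimension of a $\g$-module with $p$-character $\xi$ is divisible by $p^{d/2}$, where $d$ is the dimension of the coadjoint orbit of $\xi$. Humphreys conjectured that the value $p^{d/2}$ always occurs. For $p\gg0$, Premet \cite{P3} reduced this to the existence of one-dimensional representations of complex finite $W$-algebras. These were found by Losev \cite{L} in the classical types, and by Goodwin--R\"ohrle--Ubly \cite{GRU} and Premet \cite{P4} in the exceptional types. Premet and Topley \cite{PT} then proved Humphreys' conjecture under the standard hypotheses alone. See \cite{GTW} for recent work on these minimal modules.

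\subsection{} Now let $\g=\g_\bz\oplus\g_\bo$ be a basic Lie superalgebra over an algebraically closed field $\kk$ of characteristic $p$, as in Table 1 of \S\ref{basic}. For $\xi\in\g_\bz^*$ let $d_0(\xi)$ and $d_1(\xi)$ be the ranks of the form $\xi([\cdot,\cdot])$ on $\g_\bz$ and on $\g_\bo$, and put
\[
D(\xi):=p^{d_0(\xi)/2}\,2^{\lceil d_1(\xi)/2\rceil}.
\]
The super Kac--Weisfeiler property of Wang and Zhao \cite{WZ} says that $D(\xi)$ divides the dimension of every module over the reduced enveloping algebra $U_\xi(\g)$. Zeng and Shu proved in \cite[Theorem 0.4]{ZS1} that $D(\xi)$ is attained, provided that $p\gg0$ and that the following conjecture holds. (We use the numbering of the arXiv version of \cite{ZS1}.)

\begin{conj}[{\cite[Conjecture 0.3]{ZS1}}]\label{conj}
Let $\g$ be a complex basic Lie superalgebra, $e\in\g_\bz$ a nilpotent element, and $d_1=\dim\g_\bo-\dim\g^e_\bo$. The finite $W$-superalgebra $U(\g,e)$ has a one-dimensional representation if $d_1$ is even, and a two-dimensional one if $d_1$ is odd.
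\end{conj}

To our knowledge, the cases settled so far are type $A$ \cite{ZS2,ZS1} (see also \cite{YZ}), regular nilpotent elements of $\osp(1|2n)$ \cite[\S4.3]{ZS1}, and minimal nilpotent elements \cite{ZS3}. In the last case the modular statement was obtained for $p\gg0$.

\subsection{} Our main result needs no conjecture and no unspecified bound on $p$.

\begin{theorem}\label{main}
Let $\g$ be one of the following Lie superalgebras over $\kk$:
\begin{itemize}
\item[(1)] $\gl(m|n)$ or $\osp(m|2n)$ with $p>2$, or $\fsl(m|n)$ with $p>2$ and $p\nmid m-n$;
\item[(2)] $D(2,1;a)$ with $p>3$ and $a\in\Fp\setminus\{0,-1\}$;
\item[(3)] $G(3)$ or $F(4)$ with $p>15$.
\end{itemize}
Then for every $\xi\in\g_\bz^*$ the algebra $U_\xi(\g)$ has an irreducible module of dimension $D(\xi)$. Thus $D(\xi)$ is the minimal dimension of a nonzero $U_\xi(\g)$-module.
\end{theorem}

We prove this directly in characteristic $p$, and then deduce the statement over $\C$.

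\begin{theorem}\label{complex}
Conjecture \ref{conj} holds for all complex basic Lie superalgebras and all even nilpotent elements. This includes $D(2,1;a)$ for every $a\in\C\setminus\{0,-1\}$.
\end{theorem}

The condition $a\in\Fp$ does not appear in \cite{WZ} or \cite{ZS1}. It is needed there too, since without it both the divisibility and the attainability fail.

\begin{prop}\label{sharp}
Let $p>3$ and $\g=D(2,1;a)$ with $a\in\kk\setminus\Fp$.
\begin{itemize}
\item[(1)] For some $\xi\in\g_\bz^*$ there is a $U_\xi(\g)$-module of dimension $D(\xi)/2$.
\item[(2)] For some $\xi\in\g_\bz^*$ all irreducible $U_\xi(\g)$-modules have dimension $2D(\xi)$.
\end{itemize}
\end{prop}

Zhao \cite{Zh} extended the lower bound for $G(3)$ and $F(4)$ to smaller primes. We do not treat attainability for those primes.

\subsection{} Let us describe the two ingredients of the proof and their origins.

For $\osp(V)$ we use a theta correspondence between reduced enveloping algebras. Removing the first column of the Jordan type of $e$ gives a smaller superspace $V'$, as in the work of Kraft and Procesi \cite{KP}. We show that the reduced Weyl--Clifford algebra of $V\otimes V'$, at a suitable point, is free over the reduced enveloping algebra of $\osp(V')$. The dimension of a theta lift can then be computed exactly. In characteristic zero, the Kraft--Procesi construction for Lie algebras was quantized by Brylinski \cite{Br} and used for $W$-algebras by Losev \cite{L}, and a related lifting of Whittaker models is due to Gomez and Zhu \cite{GZ}. Our freeness proof is a deformation argument in the manner of Premet and Skryabin \cite{PS}.

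For the exceptional types, parabolic induction leaves eleven cases. In each of them, invariance under the centralizer of an $\fsl_2$-triple reduces the equations for a one-dimensional representation of the $W$-superalgebra to a single linear equation in one unknown. This extends the mechanism found for minimal nilpotent elements in \cite{P2,ZS3}. We construct the generators by the method of Gan and Ginzburg \cite{GG}, and we adjust the $p$-character by Premet's contraction argument \cite{P3}, as is done in \cite[Lemma 5.2]{ZS1}.

\subsection{} Section \ref{s1} collects known results and reduces the problem to nilpotent $p$-characters. Section \ref{s2} treats the orthosymplectic series. Section \ref{s3} gives a criterion for nilpotent elements of height at most three, and Section \ref{s4} applies it to the exceptional types. The results stated above are proved in Section \ref{s5}.

\subsection{} Spaces, algebras, modules and tensor products are understood in the super sense. We write $\sdim V=(\dim V_\bz|\dim V_\bo)$, while $\dim V$ is the total dimension. The symbols $\lceil\cdot\rceil$ and $\lfloor\cdot\rfloor$ denote the ceiling and the floor; they are interchanged in \cite{WZ,ZS1}. We write $C_n$ for the Clifford superalgebra on $n$ odd generators. A \emph{truncated monomial} in an ordered homogeneous basis has exponents less than $p$ on even elements and at most $1$ on odd elements.

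\section{Basic Lie superalgebras and Kac--Weisfeiler modules}\label{s1}

\subsection{Basic Lie superalgebras}\label{basic}
As in \cite{WZ,ZS1}, a basic Lie superalgebra is a member of the following list. Over $\C$ the last column is replaced by the conditions $m\ne n$ for $\fsl(m|n)$ and $a\neq0,-1$ for $D(2,1;a)$.

\begin{center}
(\textsl{Table 1}): basic Lie superalgebras over $\kk$\\[4pt]
\begin{tabular}{ccc}
\hline
$\g$&$\g_\bz$&restrictions\\\hline
$\gl(m|n)$&$\gl(m)\oplus\gl(n)$&$p>2$\\
$\fsl(m|n)$&$\gl(m|n)_\bz\cap\fsl(m|n)$&$p>2$, $p\nmid m-n$\\
$\osp(m|2n)$&$\so(m)\oplus\mathfrak{sp}(2n)$&$p>2$\\
$D(2,1;a)$&$\fsl(2)\oplus\fsl(2)\oplus\fsl(2)$&$p>3$, $a\ne0,-1$\\
$G(3)$&$G_2\oplus\fsl(2)$&$p>15$\\
$F(4)$&$\so(7)\oplus\fsl(2)$&$p>15$\\\hline
\end{tabular}
\end{center}

\emph{Except in \S\ref{nonrational}, we assume $a\in\Fp$ when working over $\kk$.} Then $\g$ is defined over $\Fp$. More precisely, a Cartan subalgebra $\h$ is spanned by $\h_{\Fp}=\{t\in\h\mid t^{[p]}=t\}$, and for each root $\alpha$ the line $[\g_\alpha,\g_{-\alpha}]$ is spanned by an element $h_\alpha\in\h_{\Fp}$.

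A reductive group $G_\ev$ with Lie algebra $\g_\bz$ acts on $\g$ by restricted automorphisms. We identify $\g_\bz$ with $\g_\bz^*$ by an even nondegenerate invariant form $(\cdot,\cdot)$. If $\xi=(x,\cdot)$, then $(d_0(\xi)|d_1(\xi))=\sdim\g-\sdim\g^x$. We call $\xi$ nilpotent if $x$ is nilpotent. In that case all nonzero multiples of $\xi$ are conjugate under $G_\ev$ \cite[\S2.10]{J}. The algebra $U_\xi(\g)$ is the quotient of $U(\g)$ by the relations $y^p-y^{[p]}=\xi(y)^p$ for $y\in\g_\bz$.

\begin{theorem}[{\cite[Theorems 4.3 and 5.6]{WZ}}]\label{WZ}
The dimension of every finite-dimensional $U_\xi(\g)$-module is divisible by $D(\xi)$.
\end{theorem}

Following \cite{ZS2}, we call a $U_\xi(\g)$-module of dimension $D(\xi)$ a \emph{Kac--Weisfeiler module}, or KW module. By Theorem \ref{WZ} it is irreducible. We use the same term for Levi subalgebras and their summands, with $D$ computed in the subalgebra.

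\subsection{Reduction to nilpotent $p$-characters}
A real linear function on the root lattice defines a parabolic subalgebra $\fp=\fl\oplus\fu$. Here $\fu$ is spanned by the root spaces on which the function is positive, and the Levi subalgebra $\fl$ by $\h$ and the root spaces on which it vanishes. If $\xi(\fu)=0$ and $N$ is a $U_\xi(\fl)$-module, then
\begin{equation}\label{ind}
\dim U_\xi(\g)\otimes_{U_\xi(\fp)}N=p^{\dim\fu_\bz}\,2^{\dim\fu_\bo}\dim N .
\end{equation}
Let $\xi=(x_s+x_n,\cdot)$, where $x_s+x_n$ is a Jordan decomposition. After conjugation $x_s\in\h$, and then $\fl=\g^{x_s}$ is a Levi subalgebra \cite[Proposition 5.1]{WZ}.

\begin{lemma}\label{jordan}
If $\fl$ has a KW module with $p$-character $(x_n,\cdot)$, then $\g$ has a KW module with $p$-character $\xi$.
\end{lemma}

\begin{proof}
The function $(x_s,\cdot)$ vanishes on $[\fl,\fl]$. The space $\h\cap[\fl,\fl]$ is spanned by some of the $h_\alpha$, so it has a basis in $\h_{\Fp}$. Extend this to a basis $\{t_i\}$ of $\h_{\Fp}$. Choose $\lambda\in\h^*$ with $\lambda(t_i)^p-\lambda(t_i)=(x_s,t_i)^p$ for all $i$, taking $\lambda(t_i)=0$ when $t_i\in[\fl,\fl]$. Then $\lambda$ defines a one-dimensional $\fl$-module with $p$-character $(x_s,\cdot)$. Tensor the given module with it and induce to $\g$. Since $\g^{x_s+x_n}=\fl^{x_n}$ and $\sdim\g=\sdim\fl+2\,\sdim\fu$, the dimension \eqref{ind} equals $D(\xi)$.
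\end{proof}

The next result is known \cite{ZS2}. We recall the proof, which is short.

\begin{prop}\label{typeA}
Theorem \ref{main} holds for $\gl(m|n)$ and $\fsl(m|n)$.
\end{prop}

\begin{proof}
Levi subalgebras of $\gl(m|n)$ are sums of general linear superalgebras, for which $d_1$ is always even. By Lemma \ref{jordan} we may therefore assume that $\xi=(e,\cdot)$ is nilpotent. Let $\fp$ be the stabilizer of the flag $(\ker e^j)_j$. Then $\xi(\fp)=0$ and $\sdim\fl=\sdim\g^e$, so the module induced from the trivial $\fp$-module is a KW module. The case of $\fsl(m|n)$ follows from $\gl(m|n)=\fsl(m|n)\oplus\kk\cdot1$.
\end{proof}

\section{The theta correspondence and minimal modules for orthosymplectic Lie superalgebras}\label{s2}

In this section $p$ is any odd prime.

\subsection{Reduced Weyl--Clifford algebras}
Let $E$ be a superspace with an even nondegenerate super-skew form $\omega$, and let $\spo(E)$ be the restricted Lie superalgebra preserving $\omega$. Extend $\omega$ to a Poisson bracket on $S(E)$. For $x\in\spo(E)$ let $\mu(x)\in S^2(E)$ be the element with $\{\mu(x),u\}=xu$ for all $u\in E$.

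Fix $\tau\in E_\bz^*$ and regard it as a homomorphism $S(E)\to\kk$ which kills $E_\bo$. Put $\mu_\tau(x)=\tau(\mu(x))$. For $\hbar\in\kk$ let $A_\hbar$ be the algebra generated by $E$ with relations
\[
uv-(-1)^{|u||v|}vu=\hbar\,\omega(u,v)\quad(u,v\in E),\qquad u^p=\tau(u)^p\quad(u\in E_\bz).
\]
The truncated monomials in a basis of $E$ form a basis of $A_\hbar$, with structure constants polynomial in $\hbar$. Let $r\in\{0,1\}$ be the parity of $\dim E_\bo$. For $\hbar\neq0$, the algebra $A_\hbar$ is the tensor product of a matrix algebra of size $p^{\dim E_\bz/2}$ and $C_{\dim E_\bo}$. Hence
\begin{equation}\label{fock}
A_\hbar\otimes C_r\cong\End(S),\qquad \dim S=p^{\dim E_\bz/2}\,2^{(\dim E_\bo+r)/2}.
\end{equation}
Let $\mu_\hbar(x)\in A_\hbar$ be the symmetrization of $\mu(x)$.

\begin{lemma}\label{weil}
For $\hbar\ne0$, the map $\rho=\mu_\hbar/\hbar$ extends to a homomorphism $U_{\mu_\tau/\hbar}(\spo(E))\to A_\hbar$.
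\end{lemma}

\begin{proof}
We have $[\rho(x),u]=xu$ for $u\in E$, so $\rho$ is a homomorphism of Lie superalgebras. Both sides of $\rho(x)^p-\rho(x^{[p]})=(\mu_\tau(x)/\hbar)^p$ are $p$-semilinear in $x$, so it is enough to check this identity on a spanning set of $\spo(E)_\bz$.

If $\mu(x)=u^2$ with $u\in E_\bz$, then $x^2=0$ and $\rho(x)^p=(\tau(u)^2/\hbar)^p$. If $\mu(x)=uv$ with $u,v\in E_\bo$ orthogonal and $\omega(u,u)=1=-\omega(v,v)$, then $x^3=x$ and $\rho(x)^2=1/4$. In this case $x^{[p]}=x$, $\rho(x)^p=\rho(x)$ and $\mu_\tau(x)=0$. Elements of these two kinds span $\spo(E)_\bz$.
\end{proof}

\begin{lemma}\label{theta}
Let $\g$ and $\g'$ be restricted Lie superalgebras with restricted homomorphisms to $\spo(E)$ whose images commute. Let $\chi$ and $\chi'$ be the pull-backs of $\mu_\tau$. Assume that the map $\g'\to E^*$, $x\mapsto\tau\circ x$, is injective. Then all but finitely many $\hbar\in\kk^\times$ have the following property. If $M'$ is a finite-dimensional $U_{\chi'/\hbar}(\g')\otimes C_n$-module, then there is a $U_{-\chi/\hbar}(\g)\otimes C_{n+r}$-module of dimension
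\[
\frac{\dim S\cdot\dim M'}{p^{\dim\g'_\bz}\,2^{\dim\g'_\bo}}.
\]
\end{lemma}

\begin{proof}
(1) The algebra $A_0$ is supercommutative and local. Its maximal ideal $\mathcal M$ is generated by the elements $u-\tau(u)$, so $\mathcal M/\mathcal M^2\cong E$. Let $\ell(x)\in E$ be the class of $\mu_0(x)-\mu_\tau(x)$. Applying $\tau$ to $\{\mu(x),u\}=xu$ gives $\omega(\ell(x),u)=\tau(xu)$. Hence $\ell$ is injective on $\g'$.

Choose a homogeneous basis $x_1,\dots,x_k$ of $\g'$ and a homogeneous basis $u_1,\dots,u_l$ of a complement to $\ell(\g')$ in $E$. The elements $\mu_0(x_i)-\mu_\tau(x_i)$ and $u_j-\tau(u_j)$ generate $A_0$. The even ones have $p$-th power zero and the odd ones have square zero. By counting dimensions, the truncated monomials
\[
\mu_\hbar(x_1)^{a_1}\cdots\mu_\hbar(x_k)^{a_k}\,u_1^{b_1}\cdots u_l^{b_l}
\]
form a basis of $A_\hbar$ when $\hbar=0$. Their determinant with respect to the standard basis is a polynomial in $\hbar$, so they form a basis for all but finitely many $\hbar$. Fix such an $\hbar\ne0$. By Lemma \ref{weil}, $A_\hbar$ is a free left module over $U':=U_{\chi'/\hbar}(\g')$.

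(2) Put $M=\Hom_{U'}(S,M')$, including both even and odd homomorphisms. As a left module, $A_\hbar\otimes C_r$ is a sum of $\dim S$ copies of $S$, up to change of parity. It is also $U'$-free of rank $(\dim S)^2/\dim U'$. Therefore
\[
\dim S\cdot\dim M=\frac{(\dim S)^2}{\dim U'}\,\dim M',
\]
so $M$ has the stated dimension. Finally, $M$ is the space of $\g'$-invariants in $S^*\otimes M'$. On this tensor product $\g$ and $C_r\cong C_r^{\rm op}$ act through $S^*$, and $C_n$ acts through $M'$. These actions supercommute with each other and with $\g'$, and $\g$ acts with $p$-character $-\chi/\hbar$.
\end{proof}

\subsection{Removing a column}\label{column}
Let $V$ be a superspace with an even nondegenerate form $B$ which is either supersymmetric or super-skew, and let $\g=\osp(V)$ be the Lie superalgebra preserving $B$. One of $V_\bz,V_\bo$ is orthogonal and the other is symplectic. Let $e\in\g_\bz$ be nilpotent. We say that $\chi\in\g_\bz^*$ has \emph{type $e$} if
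\[
\chi(x)=c_0\tr(xe|_{V_\bz})+c_1\tr(xe|_{V_\bo})\quad\text{with } c_0,c_1\in\kk^\times .
\]
Nilpotent orbits of the full isometry groups of $V_\bz$ and $V_\bo$ are determined by Jordan types \cite[\S1]{J}. So all $p$-characters of type $e$ are conjugate under restricted automorphisms of $\g$. We denote their invariants by $d_i(e)$.

Put $V'=V/\ker e$, let $T:V\to V'$ be the projection, and let $e'$ be the endomorphism of $V'$ induced by $e$. The formula
\[
B'(Tu,Tv)=B(u,ev)
\]
defines an even nondegenerate form on $V'$ whose symmetry is opposite to that of $B$. The element $e'$ lies in $\g':=\osp(V')$. The tensor product form $\omega$ on $E=V\otimes V'$ is super-skew, and $\g$ and $\g'$ act on $E$ with commuting images in $\spo(E)$. Define $\tau\in E_\bz^*$ by $\tau(u\otimes v')=B'(Tu,v')$.

\begin{lemma}\label{KP}
\begin{itemize}
\item[(1)] The map $\g'\to E^*$, $x\mapsto\tau\circ x$, is injective.
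\item[(2)] The pull-backs of $\mu_\tau$ to $\g$ and $\g'$ have types $e$ and $e'$.
\item[(3)] We have $d_i(e)=\dim E_{\bar i}-2\dim\g'_{\bar i}+d_i(e')$ for $i=0,1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $\tau\circ x=0$, then $B'(Tu,xv')=0$ for all $u$ and $v'$. Since $T$ is surjective, $x=0$.

(2) Write $\tau=\omega(t,\cdot)$ with $t\in E_\bz=(V_\bz\otimes V'_\bz)\oplus(V_\bo\otimes V'_\bo)$. For even $x$ we have $\mu_\tau(x)=\pm\frac12\omega(xt,t)$. On each of the two summands this is the moment map of \cite{KP}. It equals $\pm\frac12\tr(xT^*T)$ for $x\in\g_\bz$ and $\pm\frac12\tr(xTT^*)$ for $x\in\g'_\bz$, where the trace is taken on the corresponding homogeneous component and $T^*$ is defined by $B(u,T^*v')=B'(Tu,v')$. By the definition of $B'$ we have $T^*T=e$ and $TT^*=e'$.

(3) Let $a_j$ and $b_j$ be the dimensions of $\ker e^j/\ker e^{j-1}$ on $V_\bz$ and on $V_\bo$. The corresponding sequences for $e'$ are obtained by deleting $a_1$ and $b_1$. Write $\sdim V=(m|n)$ and $\sdim V'=(m'|n')=(m-a_1|n-b_1)$.

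As a $\g_\bz$-module, $\g_\bo\cong\Hom(V_\bz,V_\bo)$. Hence $d_1(e)=mn-\sum_ja_jb_j$, and
\[
d_1(e)-d_1(e')=mn-m'n'-a_1b_1=(mn'+m'n)-2m'n'.
\]
This is the assertion for $i=1$. For $i=0$ we may treat $V_\bz$ and $V_\bo$ separately. Let $\eps=1$ if $B$ is symmetric on $V_\bz$ and $\eps=-1$ otherwise. Let $o=a_1-a_2+a_3-\cdots$ be the number of Jordan blocks of odd size. By \cite[\S3.1]{J}, the contribution of $V_\bz$ to $d_0(e)$ is
\[
\tfrac12\Big(m^2-\sum_ja_j^2-\eps(m-o)\Big).
\]
Passing to $e'$ deletes $a_1$ and replaces $(m,\eps,o)$ by $(m',-\eps,a_1-o)$. The contribution drops by $m'(a_1-\eps)=mm'-m'(m'+\eps)$, as required. The same computation applies to $V_\bo$.
\end{proof}

\subsection{Kac--Weisfeiler modules for $\osp(m|2n)$}
The Clifford factor in the next statement keeps track of the parity of $d_1$ during the induction.

\begin{prop}\label{ospnil}
Let $\chi\in\osp(V)_\bz^*$ be nilpotent, and let $n\in\{0,1\}$ be the parity of $d_1(\chi)$. Then $U_\chi(\osp(V))\otimes C_n$ has a module of dimension $p^{d_0(\chi)/2}\,2^{(d_1(\chi)+n)/2}=D(\chi)$.
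\end{prop}

\begin{proof}
We use induction on $\dim V$, allowing both symmetries of $B$. If $\chi=0$, take the trivial module. Otherwise let $\chi$ have type $e$, and keep the notation of \S\ref{column}. We have $\dim V'<\dim V$. By Lemma \ref{KP}(1) we may choose $\hbar$ as in Lemma \ref{theta}. By Lemma \ref{KP}(2), the two $p$-characters occurring in that lemma have types $e$ and $e'$.

Let $M'$ be the module given by the induction hypothesis, with Clifford factor $C_{n'}$. By Lemma \ref{theta}, \eqref{fock} and Lemma \ref{KP}(3), we obtain a $U_\chi(\osp(V))\otimes C_{n'+r}$-module of dimension
\[
p^{d_0(e)/2}\,2^{(d_1(e)+n'+r)/2},
\]
and $n'+r\equiv d_1(e)\pmod 2$. If $n'+r\le1$ we are done. If $n'+r=2$, then $C_2\cong\End(\kk^{1|1})$. The image of a primitive even idempotent of $C_2$ is then a $U_\chi(\osp(V))$-submodule of half the dimension.
\end{proof}

\begin{theorem}\label{osp}
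For every odd prime $p$ and every $p$-character $\xi$, the Lie superalgebra $\osp(m|2n)$ has a KW module with $p$-character $\xi$.
\end{theorem}

\begin{proof}
The centralizer of a semisimple element is a sum of general linear superalgebras and one orthosymplectic superalgebra. Only the last summand can have odd $d_1$. So the tensor product of the modules given by Propositions \ref{typeA} and \ref{ospnil} is a KW module for the centralizer, and Lemma \ref{jordan} applies.
\end{proof}

\begin{rem}
Taking $V_\bo=0$ or $V_\bz=0$ gives a proof of the theorem of \cite{PT} for orthogonal and symplectic Lie algebras which does not use $W$-algebras.
\end{rem}

\section{One-dimensional representations of $W$-superalgebras for nilpotent elements of small height}\label{s3}

\subsection{The criterion}\label{setup}
In this section $\g$ is exceptional. Let $(e,h,f)$ be an $\fsl_2$-triple arising from a homomorphism $SL_2\to G_\ev$, and let $\chi=(e,\cdot)$. The diagonal cocharacter $\gamma$ of $SL_2$ defines a grading $\g=\bigoplus\g(i)$. We assume that
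\[
\g(i)=0\quad\text{for }|i|>3,\qquad (e,f)\ne0 .
\]
Since $p\geq5$, the $SL_2$-module $\g$ is then semisimple. Put
\[
\fc=\g^e=\bigoplus_{i=0}^3\fc(i),\qquad\q=\fc(0),\qquad\fc'=\{x\in\fc\mid(f,x)=0\}.
\]
Thus $\fc=\kk e\oplus\fc'$, and $\fc'(i)=\fc(i)$ for $i\neq2$. Let $\Gamma$ be the centralizer of the image of $SL_2$ in $G_\ev$. The words \emph{invariant} and \emph{equivariant} will refer to both $\Gamma$ and $\q$. The form $(f,[\cdot,\cdot])$ on $\fc(1)$ is even, invariant and nondegenerate. Consider the following conditions.
\begin{itemize}
\item[(C0)] Either $p>8$ or $\fc'=\fc(0)\oplus\fc(1)$.
\item[(C1)] Every even invariant bilinear form on $\fc(1)$ is a multiple of $(f,[\cdot,\cdot])$.
\item[(C2)] There is no nonzero even invariant super-skew form on $\fc'(2)$, and no nonzero even invariant pairing of $\fc(1)$ with $\fc(3)$.
\item[(C3)] $\fc(3)=[\fc(1),\fc(2)]$.
\end{itemize}

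\begin{prop}\label{criterion}
Assume {\rm(C0)--(C3)}, and assume that $\g$ has KW modules for all non-nilpotent $p$-characters. Then $\g$ has a KW module with $p$-character $\chi$.
\end{prop}

The proof occupies the rest of this section. Put $N=8$ if $p>8$, and $N=4$ otherwise, so that $N<p$.

\subsection{Generators and relations}
Put $\m=\bigoplus_{i\le-2}\g(i)$, $\n=\bigoplus_{i\le-1}\g(i)$ and $\m_\chi=\{y-\chi(y)\mid y\in\m\}$. Set
\[
Q=U(\g)/U(\g)\m_\chi,\qquad W=Q^{\ad\n}\subseteq Q^{\ad\m}.
\]
Then $Q^{\ad\m}$ is an algebra acting on $Q$ from the right, and $W$ is a subalgebra. The image $\mathcal A$ of $U(\n)$ in $Q^{\ad\m}$ is the Weyl--Clifford algebra of the form $\chi([\cdot,\cdot])$ on $\g(-1)$. It supercommutes with $W$.

Give $\g(i)$ the Kazhdan degree $i+2$, and let $F_dQ$ be the resulting filtration. Then
\[
R:=\gr Q=S(\fc\oplus\fv),\qquad\text{where }\ \fv=[f,\g]\cap\bigoplus_{i\ge-1}\g(i).
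\]
All generators of $R$ have positive degree. The pairing $\chi([\cdot,\cdot])$ vanishes on $\n\times\fc$ and is perfect on $\n\times\fv$. Below, ``degree'' means Kazhdan degree, and the \emph{length} of a monomial is its number of factors. Given a linear map $\Theta:\fc\to W$, we evaluate it on $S(\fc)_{\le N}$ by symmetrization, which is possible because $N<p$.

\begin{lemma}\label{gens}
There is an even equivariant linear map $\Theta:\fc\to W$ with these properties.
\begin{itemize}
\item[(1)] For $x\in\fc(i)$, the element $\Theta(x)$ lies in $F_{i+2}Q$, and its symbol is $x$ plus terms of length at least two.
\item[(2)] The element $\Theta(e)$ is central, and $[\Theta(x),\Theta(y)]=\Theta([x,y])$ for $x\in\q$, $y\in\fc$.
\item[(3)] The ordered monomials in the images of a homogeneous basis of $\fc$, with exponents at most $1$ on odd elements, are linearly independent.
\item[(4)] There is a unique bilinear map $P:\fc'\times\fc'\to S(\fc)_{\le N}$ with $[\Theta(x),\Theta(y)]=\Theta(P(x,y))$. It is even, super-skew and equivariant. For $x\in\fc'(i)$ and $y\in\fc'(j)$, the polynomial $P(x,y)$ has degree at most $i+j+2$, and its part of length one and degree $i+j+2$ is $[x,y]$.
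\end{itemize}
\end{lemma}

\begin{proof}
(i) We follow \cite{GG}, staying in degrees less than $p$. Filter the Chevalley--Eilenberg complex $\Lambda(\n^*)\otimes Q$ by giving $\g(-j)^*$ the degree $j$. The associated graded complex is $\Lambda(\n^*)\otimes R$. Its differential is $\partial_0+\partial_1$, where $\partial_0$ preserves the length and $\partial_1$ raises it by one. The derivation $\partial_0$ kills $\fc$ and $\n^*$, and maps $\fv$ isomorphically onto $\n^*$.

Let $\kappa$ be the derivation which inverts this isomorphism on $\n^*$ and kills $\fc\oplus\fv$. Then $[\partial_0,\kappa]$ multiplies a monomial by its number of factors from $\fv\oplus\n^*$. In degree $d\le N$ this number is less than $p$. So in such a degree the cohomology of $\partial_0$ is $S(\fc)_d$, concentrated in cohomological degree zero. Both filtrations are finite in degrees at most $N$, and the two spectral sequences collapse. Hence, for $d\le N$,
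\[
\gr_dW=R_d^{\,\n},\qquad\dim R_d^{\,\n}=\dim S(\fc)_d .
\]
The shortest component of a nonzero element of $R_d^{\,\n}$ is killed by $\partial_0$, so it lies in $S(\fc)$. Therefore the projection $\pi:R\to S(\fc)$ which kills $\fv$ maps $R_d^{\,\n}$ bijectively onto $S(\fc)_d$.

(ii) Symmetrization is an equivariant filtered isomorphism $\sigma:R_{\le N}\to F_NQ$. By (i), $\pi\sigma^{-1}:F_NW\to S(\fc)_{\le N}$ is also an equivariant filtered isomorphism. Define $\Theta$ on $\fc'$ as its inverse. Let $\Theta(e)$ be the image of the Casimir element of $U(\g)$, scaled so that the linear part of its symbol is $e$. This gives (1) and the first half of (2).

For $x\in\q$ let $\mu(x)\in\mathcal A$ be the symmetrized quadratic element such that $[\mu(x),z]=[x,z]$ for $z\in\g(-1)$. Then $x-\mu(x)$ lies in $W$ and is sent to $x$ by $\pi\sigma^{-1}$. So $\Theta(x)=x-\mu(x)$, and $[\Theta(x),\cdot]=\ad x$ on $W$. The second half of (2) now follows from equivariance.

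(iii) By (1), the symbols of the $\Theta(x)$, together with a basis of $\fv$, freely generate the supercommutative algebra $R$. This proves (3). By dimension, it also shows that $\Theta:S(\fc)_{\le d}\to F_dW$ is bijective for $d\le N$.

For $x\in\fc'(i)$ and $y\in\fc'(j)$ we have $[\Theta(x),\Theta(y)]\in F_{i+j+2}W$, and $i+j+2\le N$ by (C0). This defines $P$ and gives its symmetry and equivariance. The symbol of the commutator is the Poisson bracket of the two symbols, reduced modulo $\m_\chi$. Among the generators of $R$, only two elements of $\g(-1)$ can have a scalar bracket. By (1), such elements occur in the symbols only in terms of length at least two. So the linear part of the Poisson bracket is $[x,y]$, which completes (4).
\end{proof}

Let $W^\circ$ be the subalgebra generated by $\Theta(\fc)$. Put $P(e,\cdot)=P(\cdot,e)=0$ and regard $P(x,y)$ as a symmetrized element of the tensor algebra $T(\fc)$. Write
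\[
r(x,y)=x\otimes y-(-1)^{|x||y|}y\otimes x-P(x,y).
\]
The usual straightening turns a word of degree at most $d$ into a combination of ordered monomials of degree at most $d$, using only relations with $\deg x+\deg y\le d$. By Lemma \ref{gens}(3), the ordered monomials form a basis of $W^\circ$, and the $r(x,y)$ are defining relations for $W^\circ$.

\begin{lemma}\label{redundant}
The relations $r(w,w')$ with $w,w'\in\fc(3)$ follow from the others.
\end{lemma}

\begin{proof}
Let $\bar T$ be the quotient of $T(\fc)$ by the other relations, with its filtration $\bar T_d$ by degree. Straightening in degree at most $8$ does not use the omitted relations. Hence $\bar T_8$ is spanned by ordered monomials and embeds in $W$. It is therefore enough to prove that the supercommutator of $w$ and $w'$ in $\bar T$ lies in $\bar T_8$.

All brackets in this paragraph are supercommutators in $\bar T$. For $u\in\fc(i)$ with $i\le2$ we have $[u,\bar T_d]\subseteq\bar T_{d+i}$. By (C3) and Lemma \ref{gens}(4), $w$ is a sum of elements $[x,y]-z$, where $x\in\fc(1)$, $y\in\fc'(2)$, and $z$ is a polynomial of degree at most $5$ in $\fc(0)\oplus\fc(1)\oplus\fc(2)$. The Leibniz rule gives $[z,w']\in\bar T_8$. The Jacobi identity gives
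\[
[[x,y],w']=[x,[y,w']]\pm[y,[x,w']]\in[x,\bar T_7]+[y,\bar T_6]\subseteq\bar T_8.\qedhere
\]
\end{proof}

\begin{lemma}\label{onedim}
The algebra $W^\circ$ has a one-dimensional representation.
\end{lemma}

\begin{proof}
For $t\in\kk$, the linear function $\lambda_t=t(f,\cdot)$ on $\fc$ is even and invariant. It extends to a character of $T(\fc)$. This character kills $r(x,y)$ exactly when
\[
\omega_t(x,y):=P(x,y)(\lambda_t)
\]
is zero. By Lemma \ref{gens}(4), $\omega_t$ is an even invariant super-skew form on $\fc'$. We examine it on $\fc'(i)\times\fc'(j)$ with $i\le j$.

If $i=0$, then $\omega_t(x,y)=t(f,[x,y])=0$ by Lemma \ref{gens}(2). If $i+j$ is odd, then $\omega_t$ vanishes because $\gamma(-1)\in\Gamma$. For $(i,j)=(2,2)$ and $(1,3)$ it vanishes by (C2). The case $(3,3)$ may be ignored by Lemma \ref{redundant}.

There remains $(i,j)=(1,1)$. Here $P(x,y)$ has degree at most $4$, so its only term involving $\fc(2)$ is $[x,y]$. Thus
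\[
\omega_t(x,y)=t(f,[x,y])+\omega_0(x,y).
\]
By (C1), $\omega_0$ is a multiple of $(f,[\cdot,\cdot])$ on $\fc(1)$. So $\omega_t$ vanishes on $\fc(1)$ for a suitable $t$.
\end{proof}

\subsection{Proof of Proposition \ref{criterion}}
We first construct a small module whose $p$-character agrees with $\chi$ on $\m$, and then contract that $p$-character to $\chi$.

(1) Write $\sdim\g(-1)=(2s|r)$ and $\fv'=\fv\cap\bigoplus_{i\ge0}\g(i)$. Then $\fv=\g(-1)\oplus\fv'$ and $\sdim\fv'=\sdim\m$. Since $\sdim\fc=\sdim\g(0)+\sdim\g(1)$, we have
\[
d_0(\chi)=2\dim\m_\bz+2s,\qquad d_1(\chi)=2\dim\m_\bo+r.
\]
Let $\kk_\varphi$ be a one-dimensional $W^\circ$-module, and let $S$ be an $\mathcal A$-module of dimension $p^s2^{\lceil r/2\rceil}$, as in \eqref{fock}. Choose a homogeneous graded basis of $\fv'$. Let $Z$ be the central subalgebra of $U(\g)$ generated by the $y^p-y^{[p]}$, where $y$ runs over the even basis vectors. The symbol of $y^p-y^{[p]}$ is $y^p$. By step (iii) in the proof of Lemma \ref{gens}, $Q$ is free over $Z\otimes W^\circ\otimes\mathcal A$, with the truncated monomials in $\fv'$ as a basis. So if $Z$ acts on $\kk$ by sending its generators to zero, the $\g$-module
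\[
\kk\otimes_ZQ\otimes_{W^\circ\otimes\mathcal A}(\kk_\varphi\otimes S)
\]
has dimension $p^{\dim\m_\bz}2^{\dim\m_\bo}\dim S=D(\chi)$.

Let $L$ be a composition factor of this module, with $p$-character $\eta$. For $y\in\m_\bz$, the central element $y^p-y^{[p]}$ acts on $Q$ by $\chi(y)^p$. So $\eta$ agrees with $\chi$ on $\m$, that is,
\[
\eta=\Big(e+\sum_{i\le1}x_i,\ \cdot\Big),\qquad x_i\in\g(i)_\bz .
\]

(2) For $n\geq1$ let $\Xi_n$ be the set of $\zeta\in\g_\bz^*$ for which $U_\zeta(\g)$ has a graded left ideal of codimension $n$. It is $G_\ev$-stable. It is also closed, because the structure constants of $U_\zeta(\g)$ are polynomial in $\zeta$ and Grassmannians are projective. If $U_\zeta(\g)$ has an irreducible module of dimension $n$, then $\zeta\in\Xi_n$.

We claim that $\kk^\times\eta\subseteq\Xi_n$ for some $n\le D(\chi)$. If $\eta$ is nilpotent, its nonzero multiples are conjugate, and we take $n=\dim L$. Otherwise we take $n=D(\eta)$, which is at most $\dim L$ by Theorem \ref{WZ}. In that case each $t\eta$ with $t\neq0$ has, by hypothesis, an irreducible module of dimension $D(t\eta)=n$.

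It follows that $\Xi_n$ contains
\[
t^2\,\gamma(t)^{-1}\cdot\eta=\Big(e+\sum_{i\le1}t^{2-i}x_i,\ \cdot\Big)
\]
for all $t\ne0$, and hence also for $t=0$. So $U_\chi(\g)$ has a module of dimension $n$ with $1\le n\le D(\chi)$. By Theorem \ref{WZ}, $n=D(\chi)$.\qed

\section{The realization of minimal modules for the exceptional Lie superalgebras}\label{s4}

\subsection{Roots and Levi subalgebras}
We use the root systems of \cite[\S2.5.4]{K}.
\begin{itemize}
\item For $D(2,1;a)$ the even roots are $\pm2\eps_i$, and the odd roots are $\pm\eps_1\pm\eps_2\pm\eps_3$.
\item For $G(3)$ we have $\eps_1+\eps_2+\eps_3=0$. The even roots are $\pm2\delta$, $\pm\eps_i$ and $\eps_i-\eps_j$, and the odd roots are $\pm\delta$ and $\pm\delta\pm\eps_i$.
\item For $F(4)$ the even roots are $\pm\delta$, $\pm\eps_i$ and $\pm\eps_i\pm\eps_j$, and the odd roots are $\frac12(\pm\delta\pm\eps_1\pm\eps_2\pm\eps_3)$.
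\end{itemize}

\begin{lemma}\label{levi}
Let $\g$ be exceptional. If $\g=F(4)$, assume that Theorem \ref{main} holds for $D(2,1;2)$. Then every proper Levi subalgebra of $\g$ has KW modules for all nilpotent $p$-characters. Consequently, $\g$ has KW modules for all non-nilpotent $p$-characters.
\end{lemma}

\begin{proof}
From the root systems one reads off that the irreducible components of a proper Levi subalgebra $\fl$ have the following types:
\[
\begin{array}{ll}
D(2,1;a):&\fsl(1|1),\ \fsl(2),\ \fsl(2|1);\\
G(3):&\fsl(1|1),\ \fsl(2),\ \fsl(2|1),\ G_2,\ \osp(1|2),\ \osp(3|2);\\
F(4):&\fsl(1|1),\ \fsl(2),\ \fsl(2|1),\ \fsl(3),\ \fsl(3|1),\ \so(5),\ \so(7),\ \osp(2|4),\ D(2,1;2).
\end{array}
\]
All of these except $\fsl(1|1)$ are simple. So $\fl$ is a direct sum of restricted ideals, namely its simple components and their orthogonal complement $\fl'$, and $\fl'_\bz\subseteq\h$. A nilpotent $p$-character vanishes on $\fl'$, and there we take the trivial module.

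Each simple component has a KW module, by Proposition \ref{typeA}, Theorem \ref{osp} or the assumption on $D(2,1;2)$. For $G_2$ we use the theorem of \cite{PT} that, in good characteristic, $U_\chi(G_2)$ has a module of dimension $p^{d_0(\chi)/2}$ for every $\chi$.

The number $d_1$ can be odd only for $\osp(1|2)$, $\osp(3|2)$ and $D(2,1;2)$, since in the other cases the odd part is a sum of two dual abelian submodules. At most one such component occurs: the first two contain the root $\delta$, and the third has rank three. So the tensor product of the chosen modules is a KW module for $\fl$. The last assertion follows from Lemma \ref{jordan}, because $\g$ has trivial centre.
\end{proof}

\subsection{Nilpotent orbits}
We fix commuting root subgroups $A_\bullet$ of type $A_1$, with root vectors $e_\bullet$, and denote their irreducible modules by their dimensions.

For $D(2,1;a)$ these are $A_1,A_2,A_3$, and $\g_\bo=(2,2,2)$. For $G(3)$ they are $A_l,A_s,A_\delta$, attached to the roots $\eps_2-\eps_3$, $\eps_1$, $2\delta$. Besides their Lie algebras, $\g$ contains
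\begin{equation}\label{G3}
(2,4,1)\subset\g_\bz,\qquad(2,2,2)\oplus(1,3,2)=\g_\bo .
\end{equation}
For $F(4)$ they are $A_+,A_-,A_s,A_\delta$, attached to $\eps_1+\eps_2$, $\eps_1-\eps_2$, $\eps_3$, $\delta$. Besides their Lie algebras, $\g$ contains
\begin{equation}\label{F4}
(2,2,3,1)\subset\g_\bz,\qquad(2,1,2,2)\oplus(1,2,2,2)=\g_\bo .
\end{equation}

The nonzero nilpotent orbits of $G_2$ are those of $e_l$ and $e_s$, the subregular orbit $G_2(a_1)$ and the regular orbit $G_2$. Their dimensions are $6,8,10,12$. The last two have Jordan types $[3^2,1]$ and $[7]$ on the $7$-dimensional module. The nonzero nilpotent orbits of $\so(7)$ are as follows.
\[
\begin{array}{c|cccccc}
\text{partition}&[2^2,1^3]&[3,1^4]&[3,2^2]&[3^2,1]&[5,1^2]&[7]\\\hline
\text{dimension}&8&10&12&14&16&18\\
\text{type on the spin module}&[2^2,1^4]&[2^4]&[3,2^2,1]&[3^2,1^2]&[4^2]&[7,1]
\end{array}
\]
The first three contain $e_+$, $e_s$ and $e_s+e_+$. In both Lie algebras an orbit is determined by its dimension.

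A nilpotent orbit for $G(3)$ or $F(4)$ is one of these orbits or zero, with or without the summand $e_\delta$. So there are $9$ nonzero orbits for $G(3)$ and $13$ for $F(4)$. For $D(2,1;a)$ there are $3$ up to a permutation of the factors, which only changes the parameter within $\Fp$. Each of them occurs in exactly one of Tables 2 and 3 below. The number $d_1$ is $\dim\g_\bo$ minus the number of Jordan blocks of $e$ on $\g_\bo$. For earlier computations of these ranks and centralizers, see \cite{Mu,Han}.

\subsection{The induced cases}
Define parabolic subalgebras by the following linear functions. We list their values on $(\eps_1,\eps_2,\eps_3)$ or on $(\delta;\eps_1,\eps_2,\eps_3)$, followed by the type of the Levi subalgebra.
\[
\begin{array}{llll}
D(2,1;a):&(1,1,0),\ \fsl(2|1);\\
G(3):&(0;0,1,-1),\ \osp(3|2);&(1;-1,-1,2),\ \fsl(2|1);\\
F(4):&(0;1,1,0),\ D(2,1;2);&(1;1,0,0),\ \osp(2|4);&(1;1,1,1),\ \fsl(3|1).
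\end{array}
\]
In Table 2, $e_\fl$ is a nilpotent element of $\fl_\bz$, and $(d_0^\fl|d_1^\fl)$ are its invariants in $\fl$.

\begin{center}
(\textsl{Table 2}): the induced cases\\[4pt]
{\small
\begin{tabular}{c|cc|cccc}
\hline
$\g$&$e$&$(d_0|d_1)$&$\fl$&$\sdim\fu$&$e_\fl$&$(d^\fl_0|d^\fl_1)$\\\hline
$D(2,1;a)$&$e_1+e_2$&$(4|4)$&$\fsl(2|1)$&$(2|2)$&$0$&$(0|0)$\\
&$e_1+e_2+e_3$&$(6|5)$&$\fsl(2|1)$&$(2|2)$&$e_3$&$(2|2)$\\\hline
$G(3)$&$G_2(a_1)$&$(10|8)$&$\osp(3|2)$&$(5|4)$&$0$&$(0|0)$\\
&$G_2$&$(12|12)$&$\osp(3|2)$&$(5|4)$&$e_s$&$(2|4)$\\
&$G_2+e_\delta$&$(14|12)$&$\osp(3|2)$&$(5|4)$&$e_s+e_\delta$&$(4|4)$\\
&$G_2(a_1)+e_\delta$&$(12|9)$&$\fsl(2|1)$&$(6|5)$&$0$&$(0|0)$\\\hline
$F(4)$&$[3^2,1]$&$(14|8)$&$D(2,1;2)$&$(7|4)$&$0$&$(0|0)$\\
&$[5,1^2]$&$(16|12)$&$D(2,1;2)$&$(7|4)$&$e_-$&$(2|4)$\\
&$[7]$&$(18|12)$&$D(2,1;2)$&$(7|4)$&$e_-+e_s$&$(4|4)$\\
&$[5,1^2]+e_\delta$&$(18|12)$&$D(2,1;2)$&$(7|4)$&$e_-+e_\delta$&$(4|4)$\\
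&$[7]+e_\delta$&$(20|13)$&$D(2,1;2)$&$(7|4)$&$e_-+e_s+e_\delta$&$(6|5)$\\
&$[3,1^4]+e_\delta$&$(12|8)$&$\osp(2|4)$&$(6|4)$&$0$&$(0|0)$\\
&$[3^2,1]+e_\delta$&$(16|10)$&$\osp(2|4)$&$(6|4)$&$e_{\eps_2-\eps_3}$&$(4|2)$\\
&$[3,2^2]+e_\delta$&$(14|9)$&$\fsl(3|1)$&$(7|5)$&$0$&$(0|0)$\\\hline
\end{tabular}}
\end{center}

\begin{lemma}\label{induced}
Under the assumption of Lemma \ref{levi}, $\g$ has a KW module with $p$-character $(e,\cdot)$ for each $e$ in Table 2.
\end{lemma}

\begin{proof}
By \cite{LS}, the orbit which meets $e_\fl+\fu_\bz$ densely has dimension $d_0^\fl+2\dim\fu_\bz$. Applied to each simple factor of $\g_\bz$, this formula identifies that orbit with the orbit of $e$. So we may take $e\in e_\fl+\fu_\bz$. Then $(e,\cdot)$ vanishes on $\fu$ and restricts to $(e_\fl,\cdot)$ on $\fl$. In every row,
\[
d_0=d_0^\fl+2\dim\fu_\bz,\qquad\lceil d_1/2\rceil=\lceil d_1^\fl/2\rceil+\dim\fu_\bo .
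\]
By \eqref{ind}, the KW module for $\fl$ given by Lemma \ref{levi} induces to a KW module for $\g$.
\end{proof}

\subsection{The remaining cases}
Each remaining $e$ is a sum of one or two of the $e_\bullet$. We take the diagonal $SL_2$ in the corresponding factors. Its centralizer $\Gamma$ contains the group $H$ of Table 3, and $\q_\bz=\mathrm{Lie}\,H$. The $H$-modules in the table are written in the form even\,$|$\,odd. They follow from \eqref{G3} and \eqref{F4} by the rules $2\otimes2=3\oplus1$ and $3\otimes2=4\oplus2$.

\begin{center}
(\textsl{Table 3}): the remaining cases\\[4pt]
{\footnotesize
\begin{tabular}{c|cc|cccc}
\hline
$\g$&$e$&$H$&$\q_\bo$&$\fc(1)$&$\fc'(2)$&$\fc(3)$\\\hline
$D(2,1;a)$&$e_1$&$A_2A_3$&$0$&$0\,|\,(2,2)$&$0$&$0$\\\hline
$G(3)$&$e_\delta$&$G_2$&$0$&$0\,|\,7$&$0$&$0$\\
&$e_l$&$A_sA_\delta$&$(3,2)$&$(4,1)\,|\,(2,2)$&$0$&$0$\\
&$e_l+e_\delta$&$A_s$&$2$&$4\,|\,3$&$1\,|\,2$&$0$\\
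&$e_s$&$A_lA_\delta$&$0$&$0\,|\,(2,2)$&$0\,|\,(1,2)$&$(2,1)\,|\,0$\\
&$e_s+e_\delta$&$A_l$&$2$&$0\,|\,1$&$1\,|\,2$&$2\,|\,1$\\\hline
$F(4)$&$e_\delta$&$\mathrm{Spin}_7$&$0$&$0\,|\,8$&$0$&$0$\\
&$e_+$&$A_-A_sA_\delta$&$(2,2,2)$&$(2,3,1)\,|\,(1,2,2)$&$0$&$0$\\
&$e_++e_\delta$&$A_-A_s$&$(1,2)$&$(2,3)\,|\,(2,2)$&$(1,1)\,|\,(1,2)$&$0$\\
&$e_s$&$A_+A_-A_\delta$&$0$&$0\,|\,(2,1,2)\oplus(1,2,2)$&$(2,2,1)\,|\,0$&$0$\\
&$e_s+e_+$&$A_-A_\delta$&$(1,2)$&$(2,1)\,|\,(2,2)$&$(1,1)\,|\,(1,2)$&$(2,1)\,|\,0$\\\hline
\end{tabular}}
\end{center}

\begin{lemma}\label{rigid}
Each element in Table 3 satisfies the assumptions of \S\ref{setup} and the conditions {\rm(C0)--(C3)}.
\end{lemma}

\begin{proof}
(1) By \eqref{G3} and \eqref{F4}, all weights lie in $[-3,3]$. A root vector $e_\alpha$ contributes $2/(\alpha,\alpha)$ to $(e,f)$. With a suitable normalization of the form, the contributions of $e_l,e_s,e_\delta$ in $G(3)$ are $\frac13,1,-\frac14$, and those of $e_+,e_s,e_\delta$ in $F(4)$ are $1,2,-\frac23$. So $(e,f)\ne0$ in every row. Condition (C0) is clear.

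(2) The form $(\cdot,\cdot)$ is nondegenerate on $\q$. By invariance, the orthogonal complement of $[\q_\bo,\q_\bo]$ in $\q_\bz$ is the kernel of the action on $\q_\bo$. So $[\q_\bo,\q_\bo]$ is the sum of those simple factors of $\q_\bz$ which act nontrivially on $\q_\bo$.

Consider a space $\fc(1)$ or $\fc(3)$ in the table whose even and odd parts are both nonzero. Both parts are irreducible $H$-modules, and $[\q_\bo,\q_\bo]$ acts nontrivially on the space. Hence some product of two elements of $\q_\bo$ acts nontrivially, and so $\q_\bo$ maps each of the two parts onto the other. The space is therefore irreducible under $\Gamma$ and $\q$.

Every other nonzero $\fc(1)$ or $\fc(3)$ is irreducible under $H$, except $\fc(1)$ for $e=e_s$ in $F(4)$. In that case write $\kk^7=\kk^3\oplus\kk^4$, with $e_s\in\so(3)$. Consider the element of $SO_7$ which is $-1$ on $\kk^3$ and a reflection on $\kk^4$. It lifts to an element of $\Gamma$ which interchanges $A_+$ and $A_-$. So $\fc(1)$ is irreducible under $\Gamma$. Schur's lemma now gives (C1) in all cases.

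(3) An even super-skew form is skew on the even part and symmetric on the odd part. The even part of $\fc'(2)$ is zero or an irreducible orthogonal $H$-module. Its odd part is zero or an irreducible symplectic $H$-module. This proves the first half of (C2).

There are three rows with $\fc(3)\neq0$. In each of them $\fc(1)$ and $\fc(3)$ are irreducible by (2), and their even parts have different dimensions or their odd parts do. So they admit no nonzero even invariant pairing. This completes (C2).

(4) Since $\fc(3)$ is irreducible, (C3) reduces to $[\fc(1),\fc(2)]\ne0$ in the same three rows.

Suppose that $e=e_s+e''$, where $e''$ is $e_\delta$ or $e_+$. Then $\fc(1)$ contains a highest weight vector of the summand $2$ of $3\otimes2$. This vector is not killed by $e_s\in\fc(2)$. Otherwise it would be killed by $e''$ as well, and would have weight $3$.

Finally let $e=e_s$ in $G(3)$. The $7$-dimensional $G_2$-module is irreducible, so $(2,4,1)$ maps $(1,3,2)$ nontrivially to $(2,2,2)$. By the invariance of $(\cdot,\cdot)$, the bracket $(2,2,2)\times(1,3,2)\to(2,4,1)$ is nonzero. On the factor $A_s$ it is the projection $2\otimes3\to4$, which does not kill the product of the highest weight vectors. So $[\fc(1),\fc(2)]\neq0$.
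\end{proof}

\section{The proofs of the main results}\label{s5}

\subsection{Proof of Theorem \ref{main}}
Case (1) is Proposition \ref{typeA} together with Theorem \ref{osp}. We treat $D(2,1;a)$ next, so that the assumption of Lemma \ref{levi} holds when we come to $F(4)$.

Let $\g$ be exceptional. Non-nilpotent $p$-characters are covered by Lemma \ref{levi}, and for $\xi=0$ we take the trivial module. The orbits of Table 2 are covered by Lemma \ref{induced}. Those of Table 3 are covered by Lemma \ref{rigid} and Proposition \ref{criterion}. So a module of dimension $D(\xi)$ always exists. It is irreducible and of minimal dimension by Theorem \ref{WZ}.\qed

\subsection{Proof of Theorem \ref{complex}}
Let $\g$ be a complex basic Lie superalgebra, with the Dynkin grading attached to $e$, and let $\chi=(e,\cdot)$. Let $\widetilde\m$ be the sum of $\bigoplus_{i\le-2}\g(i)$ and a maximal graded subspace of $\g(-1)$ which is isotropic for $\chi([\cdot,\cdot])$. Then $\sdim\widetilde\m=(d_0/2\,|\,\lfloor d_1/2\rfloor)$. Let $I$ be the left ideal of $U(\g)$ generated by the $y-\chi(y)$ with $y\in\widetilde\m$. By \cite[\S1.2]{ZS1},
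\[
U(\g,e)=(U(\g)/I)^{\ad\widetilde\m}.
\]
We use the following fact from \cite[Proposition 4.2]{WZ}; see also \cite[\S1.3.2]{ZS1}. After reduction of these data modulo a large prime, every finite-dimensional $U_\chi(\g_\kk)$-module $M$ is free over $U_\chi(\widetilde\m_\kk)$, and
\begin{equation}\label{whit}
\dim\mathrm{Wh}(M)=\frac{\dim M}{p^{d_0/2}\,2^{\lfloor d_1/2\rfloor}},
\end{equation}
where $\mathrm{Wh}(M)$ is the subspace on which every $y\in\widetilde\m_\kk$ acts by $\chi(y)$.

Put $\nu=1$ if $d_1$ is even and $\nu=2$ if $d_1$ is odd. Suppose that $U(\g,e)$ has no representation of dimension $\nu$.

(1) Choose a countable homogeneous basis $u_1=1,u_2,\dots$ of $U(\g,e)$, with $u_iu_j=\sum_kc_{ij}^ku_k$. A representation on $\C^{b|c}$ is a solution of
\begin{equation}\label{system}
X_1=1,\qquad X_iX_j=\sum_kc_{ij}^kX_k
\end{equation}
in matrices $X_i$ having the parities of the $u_i$. A nonzero countably generated commutative $\C$-algebra has a homomorphism to $\C$. So, for each $(b|c)$ with $b+c=\nu$, the polynomial $1$ is a combination of finitely many of the scalar equations in \eqref{system}. Fix such combinations. Together they involve only finitely many of the $u_i$. Choose homogeneous lifts $\tilde u_i\in U(\g)$ of these.

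(2) Choose a finitely generated subring $A\subset\C$ over which the following are defined:
\begin{itemize}
\item $\g$ with its root basis and its form, the element $e$, the grading and $\widetilde\m$;
\item the combinations and the lifts chosen in (1);
\item identities exhibiting $[y,\tilde u_i]$ and $\tilde u_i\tilde u_j-\sum_kc_{ij}^k\tilde u_k$ as elements of $I$, for $y$ in a basis of $\widetilde\m$ and for the indices involved.
\end{itemize}
Invert finitely many nonzero elements of $A$, so that the ranks $d_0,d_1$ and the nondegeneracy of the forms are preserved by every specialization. For $D(2,1;a)$ we also require $a^{\pm1},(1+a)^{-1}\in A$.

There are homomorphisms $A\to\Fp$ for infinitely many $p$. Indeed, $A$ maps to a localization $\mathcal O_K[1/n]$ of the ring of integers of some number field $K$, and infinitely many primes split completely in $K$. Choose such a homomorphism with $p$ large, and put $\kk=\overline{\mathbb F}_p$. The parameter $a$, if present, specializes into $\Fp$. So Theorem \ref{main} applies to $\g_\kk$.

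(3) Let $M$ be a KW module for $U_\chi(\g_\kk)$. By \eqref{whit}, $\dim\mathrm{Wh}(M)=\nu$. The reductions of the $\tilde u_i$ preserve $\mathrm{Wh}(M)$, and they satisfy there the chosen equations of \eqref{system}. The combination in (1) for $(b|c)=\sdim\mathrm{Wh}(M)$ then gives $1=0$ in $\kk$, a contradiction.\qed

\subsection{Proof of Proposition \ref{sharp}}\label{nonrational}
Let $\g=D(2,1;a)$ with $a\notin\Fp$. Let $h_1,h_2,h_3$ be the coroots of $2\eps_1,2\eps_2,2\eps_3$, so that $h_i^{[p]}=h_i$. For an odd root $\beta=\sum\pm\eps_i$, the line $[\g_\beta,\g_{-\beta}]$ is spanned by
\[
h_\beta=\sum\pm\sigma_ih_i,\qquad(\sigma_1,\sigma_2,\sigma_3)=(-1-a,\,1,\,a),
\]
with the same signs as in $\beta$. Since $a^p\ne a$, the element $h_\beta^{[p]}$ is not a multiple of $h_\beta$. This is where the case $a\notin\Fp$ differs from the others. When $h_\beta\in\h_{\Fp}$, the condition $\xi(h_\beta)\ne0$ makes $h_\beta$ invertible on all $U_\xi(\g)$-modules, as the reduction to nilpotent $p$-characters requires.

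For each root $\beta$ let $P_\beta\subset\h^*$ be the plane on which $h_\beta$ vanishes. Regard elements of $\h^*$ as $p$-characters vanishing on all root spaces. Define $\wp:\h^*\to\h^*$ by
\[
\wp(\lambda)(t)^p=\lambda(t)^p-\lambda(t^{[p]})\qquad(t\in\h).
\]
The weights of a $U_\xi(\g)$-module lie in $\wp^{-1}(\xi)$. The map $\wp$ is a finite morphism followed by the inverse of a Frobenius map. So each $\wp(P_\beta)$ is closed and irreducible of dimension two. We claim that
\begin{equation}\label{planes}
\wp(P_\beta)\not\subseteq P_{\beta'}\quad\text{for every odd root $\beta$ and every root $\beta'$.}
\end{equation}
Otherwise the polynomial $\lambda(h_{\beta'})^p-\lambda(h_{\beta'}^{[p]})$ vanishes on $P_\beta$, and so do its two homogeneous components. Then $h_{\beta'}$ and $h_{\beta'}^{[p]}$ are both multiples of $h_\beta$. This forces $h_\beta^{[p]}\in\kk h_\beta$, which is false. Now put $\alpha=\eps_1+\eps_2+\eps_3$.

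(1) By \eqref{planes} there is $\lambda\in P_\alpha$ such that $\xi=\wp(\lambda)$ lies on none of the planes. Then $(d_0|d_1)=(6|8)$ and $D(\xi)=16p^3$. The function $(2,-1,-1)$ defines a parabolic subalgebra with $\fl=\h\oplus\g_\alpha\oplus\g_{-\alpha}$ and $\sdim\fu=(3|3)$. Since $\lambda(h_\alpha)=0$, the weight $\lambda$ defines a one-dimensional $U_\xi(\fl)$-module. By \eqref{ind}, the induced module has dimension $8p^3$.

(2) By \eqref{planes} there is $\xi\in P_\alpha$ which lies on no other plane and in no $\wp(P_\beta)$ with $\beta$ odd. Then $(d_0|d_1)=(6|6)$ and $D(\xi)=8p^3$. Every $\lambda\in\wp^{-1}(\xi)$ satisfies $\lambda(h_\beta)\ne0$ for $\beta$ odd, and $\lambda(h_\beta)\notin\Fp$ for $\beta$ even. Every irreducible $U_\xi(\g)$-module is a quotient of a baby Verma module $Z$, and $\dim Z=16p^3$. So it remains to show that $Z$ is irreducible. We use the reflection argument of \cite{Zh}.

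Join the Borel subalgebra defining $Z$ to its opposite by a chain of Borel subalgebras containing $\h$, in which each step replaces one root $\beta$ by $-\beta$. Let $v$ be a highest weight vector before such a step. Put $n_\beta=1$ for $\beta$ odd and $n_\beta=p-1$ for $\beta$ even. Then $v'=e_{-\beta}^{n_\beta}v$ is a highest weight vector after the step. By the conditions on the weights, $e_\beta^{n_\beta}v'$ is a nonzero multiple of $v$.

Starting from the generator of $Z$, we thus reach a generator $w$ which is killed by the negative nilradical $\n^-$. Now $Z$ is free of rank one over the local Frobenius algebra $U_0(\n^-)$. So $\kk w$ is its socle over that algebra, and $w$ lies in every nonzero submodule. Hence $Z$ is irreducible.\qed

\end{document}
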